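# Depletion and revival of colliding Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose-enhanced scattering of two counterpropagating condensates is followed beyond the parametric approximation, through the stage in which most atoms leave the condensates. The dynamics of the pair Hamiltonian of a uniform gas is solved asymptotically in the $s$-wave limit, with error bounds. The loss is a train of bursts of explicit shape and timing. At equal densities each burst removes 4/5 of the atoms, and the condensates then revive. In successive bursts the energy distribution of the scattered atoms runs through the squared Hermite functions.

## I. INTRODUCTION

Two condensates passing through each other scatter atoms into a spherical halo. In short collisions this loss is described by a complex scattering length [1]. Yurovsky [2] and Bach, Trippenbach, and Rzążewski [3] quantized the scattered field, kept the condensates undepleted, and found an exponential Bose enhancement. For uniform waves with momenta $\pm{\bf p}_0$, densities $n_\pm$, mass $m$, and scattering length $a$, Ref. [2] gives the loss rate

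$$16\pi a^2\frac{p_0}{m}\,n_+n_-\,I_0(2t/t_{\rm NL}),\qquad t_{\rm NL}=\frac{m}{8\pi a\sqrt{n_+n_-}},\tag{1}$$

where $I_0$ is a modified Bessel function. This parametric approximation requires the loss to be small. Large losses, which occur in the experiment [4], were left open in Ref. [2].

The linearized theory was later extended to wavepackets and to mean-field and shape effects [5,6]. Depletion has been included numerically, through cumulant equations [7] and the truncated Wigner [8] and positive-$P$ [9] methods. Analytic solutions with a depleted pump exist for few-mode systems, such as classical four-wave mixing [10] and, recently, the fully quantized three-mode amplifier [11]. These have no continuum of outgoing energies. I know of no analytic solution of the collision problem with both depletion and a continuum.

The present paper gives such a solution in the limit $p_0a\to0$. For $n_+=n_-=n$ the lost fraction is

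$$\frac{\Delta n}{n}\simeq\sum_{j\ge0}\frac{4}{4+\cosh[2(t-t_j)/t_{\rm NL}]}.\tag{2}$$

Equation (1) describes the leading tail of the first term. The burst shape, the times $t_j$, and the halo spectrum are obtained for any density ratio and any fixed number of bursts [see Eqs. (35)–(38) below]. The first correction to the peak loss is also found [see Eq. (41)].

These results are proved for the pair Hamiltonian of Sec. II A. The collisions omitted from that Hamiltonian are only estimated. The small parameter is $1/|\ln p_0a|$, so the limit is approached slowly.

Pulse trains growing from unstable states are known in integrable models, among them the BCS model [12] and the Maxwell-Bloch amplifier [13]. In Ref. [13] Hermite polynomials and logarithmic pulse spacings arise from a Riemann-Hilbert problem. No integrability is used here. The solution follows from energy conservation and an identity of Christoffel-Darboux type [14].

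Section II derives the equations of motion and their exact consequences. The linear stage is treated in Sec. III A and the nonlinear stage in Secs. III B and III C. The results are stated in Secs. III D and III E, and their applicability is discussed in Sec. III F. Throughout, $\hbar=1$.

## II. COLLISION OF TWO DEPLETED CONDENSATES

### A. Pair Hamiltonian

Consider bosons in a periodic box of volume $\mathcal V$, with kinetic energy $\epsilon_p=p^2/2m$ and contact coupling $U=4\pi a/m>0$. At $t=0$ the modes $\pm{\bf p}_0$ are in coherent states of densities $n_\pm$, and all other modes are empty.

Two classes of collisions are retained: those which leave the two momenta unchanged, and those between atoms of opposite momenta. The first class sums to $(U/2\mathcal V)(2\hat N^2-\hat N-\sum_{\bf p}\hat N_{\bf p}^2)$, where $\hat N_{\bf p}=\hat\psi^\dagger_{\bf p}\hat\psi_{\bf p}$. Functions of the total number $\hat N$ do not affect the occupations. Omitting them and the nonextensive diagonal terms of the halo, one obtains

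$$\hat H=\sum_{\bf p}(\epsilon_p-\epsilon_{p_0})\hat N_{\bf p}+\frac{U}{2\mathcal V}\left(\hat P^\dagger\hat P+\hat P^\dagger\hat P_0+\hat P_0^\dagger\hat P-\hat N_+^2-\hat N_-^2\right).\tag{3}$$

Here $\hat P_0=2\hat\psi_+\hat\psi_-$ refers to the condensates, and $\hat P=\sum_{\bf p}\hat\psi_{\bf p}\hat\psi_{-{\bf p}}$ is summed over the halo modes. Equation (3) includes depletion, recombination, and the scattering of one halo pair into another.

From now on $n=\sqrt{n_+n_-}$, and times and energies are measured in units of $t_{\rm NL}=1/(2Un)$ and $1/t_{\rm NL}$. The imbalance and the detuning are

$$\beta=\frac{n_++n_-}{2n}\ge1,\qquad \nu=\epsilon_p-\epsilon_{p_0}+\frac\beta2.\tag{4}$$

Let $p_r$ be the momentum at which $\nu=0$, and put $E=\epsilon_{p_r}$ and $\Gamma=p_ra$. In a fast collision $p_r\approx p_0$. The contact interaction needs a cutoff, and the halo is restricted to

$$|\nu|\le\nu_c,\qquad 2\le\nu_c<E,\qquad \nu_c\le\Gamma^{-1/4}.\tag{5}$$

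The results will not depend on $\nu_c$. In a large box $\mathcal V^{-1}\sum_{\bf p}$ becomes $(4n\Gamma/\pi)\int\rho\,d\nu$, with $\rho=\sqrt{1+\nu/E}$.

### B. Self-consistent equations

Replacing $\hat\psi_\pm/\sqrt{\mathcal V}$ by numbers $\phi_\pm$, and $\hat P/\mathcal V$ by its mean value $A$, gives

$$i\dot\phi_\pm=U\left(A\phi_\mp^*-|\phi_\pm|^2\phi_\pm\right),\tag{6}$$

$$i\dot{\hat\psi}_{\bf p}=(\epsilon_p-\epsilon_{p_0})\hat\psi_{\bf p}+U(2\phi_+\phi_-+A)\hat\psi^\dagger_{-{\bf p}}.\tag{7}$$

These equations are of Hartree-Fock-Bogoliubov, or pairing mean-field, type [15,16]. For the Hamiltonian (3) they are exact as $\mathcal V\to\infty$, by the following standard argument (cf. Ref. [17]).

Let $\hat O$ range over $\hat\psi_\pm/\sqrt{\mathcal V}$, $\mathcal V^{-1}\sum F_p\hat N_{\bf p}$, $\mathcal V^{-1}\sum F_p\hat\psi_{\bf p}\hat\psi_{-{\bf p}}$, and their adjoints, with $|F_p|\le1$. The time derivative of each is a polynomial in operators of this family, with bounded coefficients, plus ordering terms of order $1/\mathcal V$. The corresponding mean values $O(t)$ given by Eqs. (6) and (7) obey the same polynomial equations without the ordering terms.

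Projecting the initial state $\Psi$ on $\hat N\le2\langle\hat N\rangle$ changes it by an exponentially small amount. On states with $\hat N=O(\mathcal V)$ all the operators $\hat O$ are bounded uniformly in $\mathcal V$. Put $\eta(t)=\sup\|[\hat O(t)-O(t)]\Psi\|$. The identity

$$\hat O_1\hat O_2-O_1O_2=\hat O_1(\hat O_2-O_2)+O_2(\hat O_1-O_1)$$

gives $\eta(t)\le\eta(0)+c\int_0^t(\eta+1/\mathcal V)\,dt'$. Since $\eta(0)=O(\mathcal V^{-1/2})$, Gronwall's inequality shows that $\eta(t)\to0$. The limit $\mathcal V\to\infty$ is taken first in all that follows.

Equations (6) and (7) conserve the total density and $|\phi_+|^2-|\phi_-|^2$. Therefore $|\phi_\pm|^2=n_\pm-nx$, where $x$ is the dimensionless loss, and the halo density is $2nx$. Write

$$\phi_+\phi_-=nRe^{i\theta},\qquad A=2n\alpha e^{i\theta},\qquad \hat\psi_{\bf p}(t)=e^{i\theta/2}\left[u\,\hat\psi_{\bf p}(0)+v\,\hat\psi_{-{\bf p}}^\dagger(0)\right],$$

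with $\theta(0)=0$. Equation (6) gives $\dot\theta/2=\beta/2+h$, where

$$R(x)=\sqrt{1-2\beta x+x^2},\qquad h=-\frac x2+R'(x)\,{\rm Re}\,\alpha.\tag{8}$$

With $g=R+\alpha$, the problem takes the closed form

$$i\dot u=(\nu+h)u+gv^*,\qquad i\dot v=(\nu+h)v+gu^*,\tag{9}$$

$$x=\frac{2\Gamma}{\pi}\int\rho|v|^2d\nu,\qquad \alpha=\frac{2\Gamma}{\pi}\int\rho\,uv\,d\nu,\tag{10}$$

with $u(0)=1$ and $v(0)=0$. The occupation of a halo mode is $|v|^2$. Setting $h=0$, $g=1$, and $\rho=1$ on the whole axis gives $\dot x=2\Gamma I_0(2t)$, which is Eq. (1).

### C. Growing and decaying amplitudes

Introduce the two-component function

$$z=\sqrt{\frac{\Gamma\rho}{2\pi}}\;(u+v,\;iu-iv)=e^{-i\pi/4}(w+is),\tag{11}$$

set to zero outside the band (5). It obeys $i\dot z=(\nu+h)z+gz^*$. The real functions $w$ and $s$ are regarded as vectors in $L^2(\mathbb R;\mathbb R^2)$. A dot denotes their scalar product, including the integration over $\nu$, extended bilinearly to complex vectors. Initially $w=\sqrt{\Gamma\rho/2\pi}\,{\bf k}_1$ and $s=\sqrt{\Gamma\rho/2\pi}\,{\bf k}_2$, with constant orthonormal vectors ${\bf k}_{1,2}$.

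Define

$$W=w\cdot w,\quad S=s\cdot s,\quad C=w\cdot s,\quad X=W+S,\quad D=W-S,\quad M=z^*\cdot\nu z.$$

Let $\Omega=w\wedge s$ be the exterior product, with norm $L=\sqrt{WS-C^2}$. Equation (10) and $|u|^2-|v|^2=1$ give

$$X=x+\frac\Gamma\pi\int\rho\,d\nu,\qquad \alpha=z\cdot z=2C-iD,\qquad |\alpha|^2=X^2-4L^2.\tag{12}$$

The equations of motion become

$$\dot w=(R+2C)w+(\nu+h-D)s,\qquad \dot s=-(R+2C)s-(\nu+h+D)w.\tag{13}$$

Scalar products of these equations give $\dot D=2(R+2C)X+4hC+4s\cdot\nu w$ and

$$\dot x=2RD.\tag{14}$$

Differentiating again, with $RR'=x-\beta$, one finds

$$\ddot x=4(x-\beta)(X^2-4L^2)+4R^2X+(8X-4x)RC+8R\,s\cdot\nu w.\tag{15}$$

The equation for $z$ is Hamiltonian, $i\dot z=\partial\mathcal H/\partial z^*$, with the conserved energy

$$\mathcal H=M-\frac{x^2}{4}+R\,{\rm Re}\,\alpha+\frac{|\alpha|^2}{2}=M-\frac{x^2}4+2RC+\frac{X^2}2-2L^2.\tag{16}$$

Finally, all the nonlinear coefficients cancel in the derivative of $\Omega$:

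$$\dot\Omega=\nu w\wedge w+\nu s\wedge s.\tag{17}$$

Thus $\Omega$ is an angular momentum which is changed only by the spread of detunings. Equations (14)–(17) are exact.

## III. DYNAMICS OF THE LOSSES

Fix $\beta\ge1$ and an integer $J\ge0$, and let $\Gamma\to0$. Define $\kappa$, and the large root $\Lambda$, by

$$\kappa=\sqrt{\beta^2-\frac{15}{16}},\qquad e^{2\Lambda}=\frac{4\sqrt{\pi\Lambda}}{\kappa\Gamma}.\tag{18}$$

Put $\sigma=\Lambda^{-1/2}$ and $\ell=\ln(1/\sigma)$. The symbol $\tilde O(q)$ denotes a quantity whose modulus or norm is at most $c\,\ell^kq$, where $c$ and $k$ depend only on $\beta$ and $J$. A quantity is called negligible if it is smaller than every power of $\sigma$. By Eq. (5), both $X-x=O(\Gamma^{3/4})$ and $\mathcal H=O(\Gamma^{1/2})$ are negligible.

### A. Linear stage

Let $Z(\nu,t)$ be the fundamental matrix of Eq. (13). Without the nonlinear terms it equals

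$$e^{Gt}=\cosh\lambda t+G\,\frac{\sinh\lambda t}{\lambda},\qquad G=\begin{pmatrix}1&\nu\\-\nu&-1\end{pmatrix},\qquad\lambda=\sqrt{1-\nu^2}.\tag{19}$$

Treating $|\nu|\le2$ and $|\nu|>2$ separately gives $\|e^{Gt}\|\le Be^{t\,{\rm Re}\lambda}$ for $t\le\Lambda$, with $B=3(1+\Lambda)$. The nonlinear coefficients are $O(X)$ at small $X$. Duhamel's formula and Gronwall's inequality therefore yield

$$\|Z-e^{Gt}\|\le Be^{t\,{\rm Re}\lambda}\left[\exp\left(cB\int_0^tX\,dt'\right)-1\right].\tag{20}$$

While $X$ and its integral are below $\sigma^6$, this implies $X\le cB^2\Gamma(e^{2t}+\nu_c)$. Up to the time

$$t_*=\Lambda-6\ell$$

one has $\Gamma e^{2t}=O(\sigma^{11})$. Hence $X$ and its integral are in fact $O(\sigma^7)$, and the assumption persists until $t_*$. The right-hand side of Eq. (20) is then $O(\sigma^3)e^{t\,{\rm Re}\lambda}$.

At $t_*$ the growth factor $e^{\lambda t}$ has selected a Gaussian band of width $\sigma$. Since $\lambda\le1-\nu^2/2$ for $|\nu|\le1$, and $\Gamma\nu_c^3\le\Gamma^{1/4}$, the norms of $z$ and $\nu z$ over $|\nu|>\sigma\ell$ are negligible. For $|\nu|\le\sigma\ell$ one has $\lambda t_*=t_*-\nu^2/2\sigma^2+\tilde O(\sigma^2)$.

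Introduce the orthonormal Hermite functions

$$e_j(\nu)=\frac{H_j(\nu/\sigma)\,e^{-\nu^2/2\sigma^2}}{\sqrt{2^jj!\,\sigma\sqrt\pi}}\;{\bf k}_1,\qquad \nu e_j=\sigma(b_{j+1}e_{j+1}+b_je_{j-1}),\qquad b_j=\sqrt{j/2}.\tag{21}$$

Equations (18)–(20) give, at $t=t_*$,

$$w=\sqrt x\,[e_0+\tilde O(\sigma)],\qquad s=-\tfrac12\nu w+\tilde O(\sigma^2\sqrt x),\qquad x=\frac2\kappa e^{2(t_*-\Lambda)}[1+\tilde O(\sigma)].\tag{22}$$

### B. Equation for the loss

All further estimates refer to the window $t_*\le t\le t_*+(4J+10)\ell$. They are made while $R>0$, and it is shown below that $R$ stays away from zero.

For each $\nu$ one has $|d\ln|z|/dt|\le|g|\le3$. Within the window, $|z(\nu)|$ can therefore change by at most a power of $\sigma$. The tails $|\nu|>\sigma\ell$ remain negligible, while $x$ stays above a power of $\sigma$. Consequently, up to negligible terms, $X$ may be replaced by $x$, and multiplication by $\nu$ acts on $w$, $s$, and $e_j$ as an operator of norm $\sigma\ell$.

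Equation (17) now gives $\dot\Omega=\tilde O(\sigma x)$. Using also $L\le X/2$, one obtains

$$L=\tilde O(\sigma),\qquad L^2,\ M,\ s\cdot\nu w=\tilde O(\sigma x).\tag{23}$$

Energy conservation (16) reduces to

$$2RC=-\frac{x^2}4+\tilde O(\sigma x).\tag{24}$$

Substitute this into Eqs. (14) and (15), with $D^2=X^2-4L^2-4C^2$. The result is

$$\dot x^2=\Pi(x)-16L^2+\tilde O(\sigma x^2),\qquad \ddot x=\tfrac12\Pi'(x)+\tilde O(\sigma x),\tag{25}$$

where

$$\Pi(x)=4x^2R^2-\frac{x^4}4=4x^2\left[(1-\beta x)^2-\kappa^2x^2\right].$$

The function $\Pi$ becomes negative just above $x_m=1/(\beta+\kappa)$. Since $\dot x^2\ge0$, continuity gives $x\le x_m+\tilde O(\sigma)$. As $R(x_m)=x_m/4$, the factor $R$ is bounded away from zero, and $h=O(x)$.

The substitution $f=x/(1-\beta x)$ turns Eq. (25) into

$$\dot f^2=4f^2(1-\kappa^2f^2)-16L^2+\tilde O(\sigma f^2),\qquad \ddot f=4f(1-2\kappa^2f^2)+\tilde O(\sigma f).\tag{26}$$

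It follows that $d^2(1/f)/dt^2=(4/f)[1-8L^2/f^2+\tilde O(\sigma)]$. Call $f\le\sigma^{1/2}$ the lower region and $f\ge\sigma^{1/2}$ the upper region. Put $y=f$ in the lower region and $y=1/f$ in the upper one. In both,

$$\ddot y=4y\,[1+\tilde O(\sigma)].\tag{27}$$

Two properties of this equation will be used.

(i) Starting from $y>0$ and $\dot y\ge0$, the solution lies between the solutions with the two extreme constant coefficients. This follows by iterating the equivalent Volterra equation, whose kernel is positive. Within the window, $y$ thus equals the solution of $\ddot y=4y$ up to a factor $1+\tilde O(\sigma)$. The same holds backward in time from $\dot y\le0$.

(ii) Since $\ddot y\ge3y$, a monotonic stage of duration $\tau$ changes $y$ by a factor of at least $\cosh\sqrt3\tau$. A stage in which this factor is $O(\sigma^{-1/2})$ therefore lasts less than $\ell$.

The solution of Eq. (25) without $L$ and the error terms is the single burst

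$$x_b(t)=\frac1{\beta+\kappa\cosh2t},\qquad \Theta=\int_{-\infty}^\infty x_b\,dt=\frac4{\sqrt{15}}\ln\frac{4\beta+\sqrt{15}}{4\kappa}.\tag{28}$$

### C. Succession of bursts

Let $\bar w=w/\sqrt W$ and $\bar s=s/\sqrt S$. By Eq. (14), the loss rises when $W>S$ and falls when $W<S$.

During a rise, the part of $s$ orthogonal to $w$ has norm $L/\sqrt W$, and Eq. (13) gives

$$\|\dot{\bar w}\|\le\frac{|h-D|L}{W}+\frac{\|\nu s\|}{\sqrt W}=\tilde O(\sigma).$$

Hence $\bar w$ changes by only $\tilde O(\sigma)$ over the rise. The same decomposition of $s$ gives $\nu s\wedge s=S\,\nu\bar w\wedge\bar w+\tilde O(\sigma L)$. During a fall both statements hold with $w$ and $s$ interchanged. Whenever the longer of the two vectors has the direction $\pm e_j+\tilde O(\sigma)$, Eq. (17) therefore becomes

$$\dot\Omega=x\,\nu e_j\wedge e_j+\tilde O(\sigma^2x+\sigma L).\tag{29}$$

Proceed by induction. Suppose that at a time $T_j$ one has $\dot f\ge0$ and

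$$\bar w=\pm e_j+\tilde O(\sigma),\qquad \Omega=\sigma\Theta b_j\,e_j\wedge e_{j-1}+\tilde O(\sigma^2),\tag{30}$$

with $f$ of order $\sigma$ if $j\ge1$. For $j=0$ this holds at $T_0=t_*$ by Eq. (22), since $b_0=0$.

*The rise.* In the lower region $f$ is convex and increases to $\sigma^{1/2}$. By property (ii) this takes less than $\ell$, or less than $7\ell$ when $j=0$. In the upper region $1/f$ is convex and bounded below by $\kappa/2$. It therefore reaches a minimum at a time $t_j$, less than $\ell$ later. There Eq. (26) gives $\kappa f=1+\tilde O(\sigma)$. By property (i), throughout this passage of the upper region,

$$f=\frac{1+\tilde O(\sigma)}{\kappa\cosh2(t-t_j)}.\tag{31}$$

At $t_j$ one has $W=S=X/2$, which is of order one, while $L=\tilde O(\sigma)$. Thus $\bar s$ and $\bar w$ are collinear up to $\tilde O(\sigma)$. The direction $\pm e_j$, carried by $w$ during the rise, is carried by $s$ during the fall, and Eq. (29) holds in both.

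*The fall.* Once $f$ has returned to the lower region, and while it keeps falling, $\int_{T_j}^tx\,dt'=\Theta+\tilde O(\sigma^{1/2})$. The recurrence (21) gives

$$\nu e_j\wedge e_j=\sigma\left(b_{j+1}\,e_{j+1}\wedge e_j-b_j\,e_j\wedge e_{j-1}\right).\tag{32}$$

On integrating Eq. (29), the second term cancels the initial value (30). This is the telescoping behind the Christoffel-Darboux formula. It follows that $L=\sigma\Theta b_{j+1}[1+o(1)]$.

The inequality $X\ge2L$ now keeps $f$ above a positive multiple of $\sigma$. By property (ii), the fall ends at a time $T_{j+1}$, less than $\ell$ after the entry into the lower region. Let $L_{j+1}=L(T_{j+1})$. Equation (26) and property (i) give, throughout this passage of the lower region,

$$f=2L_{j+1}\cosh2(t-T_{j+1})\,[1+\tilde O(\sigma)].\tag{33}$$

At the boundary $f=\sigma^{1/2}$, the hyperbolic cosines in Eqs. (31) and (33) reduce to single exponentials with relative error $O(\sigma)$. Matching them shows that

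$$T_{j+1}-t_j=\frac12\ln\frac{2}{\kappa L_{j+1}}+\tilde O(\sigma).$$

The same expression holds for $t_{j+1}-T_{j+1}$. For the first rise, Eq. (22) and property (i) give $f=(2/\kappa)e^{2(t-\Lambda)}[1+\tilde O(\sigma)]$ in the lower region, so that $t_0=\Lambda+\tilde O(\sigma)$.

These profiles improve the integral over the cycle to $\int_{T_j}^{T_{j+1}}x\,dt=\Theta+\tilde O(\sigma)$. Equations (29), (30), and (32) then yield

$$\Omega(T_{j+1})=\sigma\Theta b_{j+1}\,e_{j+1}\wedge e_j+\tilde O(\sigma^2).\tag{34}$$

*The change of direction.* At $T_{j+1}$ one again has $W=S=X/2$, but now $x=O(\sigma)$. Equation (24) gives $C=\tilde O(\sigma x)$, so $\bar w$ and $\bar s$ are orthogonal up to $\tilde O(\sigma)$. Contract $\Omega=(X/2)\,\bar w\wedge\bar s$ with $\bar s=\pm e_j+\tilde O(\sigma)$ and compare with Eq. (34). The result is $\bar w=\pm e_{j+1}+\tilde O(\sigma)$.

This establishes Eq. (30) for $j+1$. The first cycle lasts less than $10\ell$ and each later one less than $4\ell$. All cycles with $j\le J$ thus lie within the window, which completes the proof.

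### D. Loss and halo spectrum

The following has been proved for the thermodynamic limit of the Hamiltonian (3). For fixed $\beta\ge1$ and $J\ge0$, as $\Gamma\to0$, the loss is $O(\sigma^7)$ up to $t_*$, and

$$x(t)=[1+\tilde O(\sigma)]\sum_{j=0}^J\frac1{\beta+\kappa\cosh2(t-t_j)},\qquad t_*\le t\le t_J.\tag{35}$$

Indeed, this sum reduces to Eqs. (31) and (33) in the two regions. The peaks occur at

$$t_0=\Lambda+\tilde O(\sigma),\qquad t_j-t_{j-1}=\frac12\ln\frac{8\Lambda}{\kappa^2\Theta^2j}+\tilde O(\sigma).\tag{36}$$

Between the peaks $j-1$ and $j$ the condensates revive, leaving the residual loss

$$x(T_j)=\Theta\sqrt{\frac{2j}\Lambda}\,[1+\tilde O(\sigma)].\tag{37}$$

The decomposition of $w$ and $s$ that led to Eq. (29) also gives $|z|^2=x|e_j|^2+\tilde O(\sigma)$ in $L^1$. The halo occupation therefore obeys

$$\int\left|\frac{2\Gamma}\pi\rho\,|v|^2-x(t)\,|e_j(\nu)|^2\right|d\nu=\tilde O(\sigma),\qquad T_j\le t\le T_{j+1}.\tag{38}$$

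Here $\kappa$ and $\Lambda$ are given by Eq. (18), $\Theta$ by Eq. (28), and $\sigma=\Lambda^{-1/2}$. All the estimates are uniform in $E$ and $\nu_c$ subject to Eq. (5).

During burst $j$ the halo consists of $j+1$ concentric shells. The delay of the first burst is

$$\Lambda=\frac12\ln\frac{2\sqrt{2\pi}}{\kappa\Gamma}+\frac14\ln\ln\frac1\Gamma+o(1).$$

Later bursts follow much faster, because each is seeded by the dephasing of the preceding one rather than by the vacuum.

The first burst can be written in terms of the undepleted loss $x_{\rm lin}=\Gamma e^{2t}/(2\sqrt{\pi\Lambda})$, which is the integral of the rate (1) for $t$ near $\Lambda$:

$$x\simeq\frac{x_{\rm lin}}{1+\beta x_{\rm lin}+\kappa^2x_{\rm lin}^2/4}.$$

For equal densities, $\kappa=1/4$ and $x_m=4/5$, and Eq. (35) becomes Eq. (2). As the imbalance grows, the peak loss approaches the whole of the weaker wave.

Each difference $\hat N_{\bf p}-\hat N_{-{\bf p}}$ commutes with the Hamiltonian (3). In this model the perfect number squeezing of the halo found in Ref. [2] therefore persists through all the bursts.

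### E. Correction to the peak loss

During the first rise $x$ increases, so Eqs. (17) and (22) give $L=\tilde O(\sigma x)$. Equations (22) and (29) then imply

$$\Omega=\mu\,\nu e_0\wedge e_0+\tilde O(\sigma^2x),\qquad \mu(t)=\int_{-\infty}^{t-t_0}x_b\,dt'=O(x).\tag{39}$$

The decomposition of Sec. III C likewise gives $\nu z\wedge z=\alpha\,\nu e_0\wedge e_0+\tilde O(\sigma^2x)$.

Put $\alpha_1=z\cdot\nu z$. Since $z^*\wedge z=2i\Omega$ and $\|\nu e_0\wedge e_0\|^2=\sigma^2/2$, Lagrange's identity yields

$$M\alpha-X\alpha_1=(z^*\wedge z)\cdot(\nu z\wedge z)=i\sigma^2\mu\alpha+\tilde O(\sigma^3x^2).$$

The equation for $z$ gives $\dot X=2\,{\rm Im}(g\alpha^*)$ and $\dot M=2\,{\rm Im}(g\alpha_1^*)$. Equation (24) gives ${\rm Re}(g\alpha^*)=\frac34x^2+\tilde O(\sigma x)$. Hence the mean detuning drifts according to

$$\frac d{dt}\frac MX=\frac32\sigma^2\mu+\tilde O(\sigma^3).\tag{40}$$

In the linear solution (19), $|z|^2$ is $\rho$ times an even function of $\nu$. Thus $M/X=\sigma^2/4E+\tilde O(\sigma^3)$ at $t_*$. Integrating Eq. (40) and using Eq. (39), one finds at $t_0$, up to $\tilde O(\sigma^3)$,

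$$M=\sigma^2x_m\left(\frac32\Theta_1+\frac1{4E}\right),\qquad L^2=\frac{\sigma^2\Theta^2}8,\qquad \Theta_1=\int_0^\infty t\,x_b(t)\,dt.$$

At the peak $D=0$ and $C<0$, so $\alpha=-\sqrt{X^2-4L^2}$. Energy conservation (16) becomes

$$x\left(\frac x4-R\right)=\frac32L^2-M+\tilde O(\sigma^3).$$

The left-hand side vanishes at $x_m$ with slope $4\kappa$. Therefore

$$x(t_0)=\frac1{\beta+\kappa}+\frac1{4\kappa\Lambda}\left[\frac{3\Theta^2}{16}-\frac1{\beta+\kappa}\left(\frac32\Theta_1+\frac1{4E}\right)\right]+\tilde O(\Lambda^{-3/2}).\tag{41}$$

For equal densities, $\Theta\approx2.131$ and $\Theta_1\approx0.911$. In a fast collision ($E\gg1$) the peak loss is then $4/5-0.24/\Lambda$.

### F. Range of applicability

The passage from the full contact interaction to Eq. (3) is an approximation. The following argument for it is an estimate, not a proof.

The omitted terms that are quadratic in the halo operators shift momenta by $2{\bf p}_0$, and they were dropped in Ref. [2] as well. Except in a small range of directions they are off resonance by energies of order $E$, and they change $\nu$ and $g$ by $O(1/E)$. The omitted collisions with three or four halo operators have golden-rule rates of order $\Gamma$ when spontaneous and, up to logarithms, $1/E$ when stimulated.

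The linear stage lasts a time $\Lambda$, and the later stages amplify perturbations by powers of $\Lambda$. Equation (3) should therefore be accurate when $\Gamma\ll1$ and $E$ exceeds a high enough power of $\Lambda$. Since $E=\Gamma^2/(16\pi na^3)$, these conditions hold together in a sufficiently dilute gas. The clouds must also be larger than the distance traveled by an atom during the process. Finite wavepackets are not treated here.

The expansion in $\sigma$ is a stronger practical restriction. At equal densities, Eq. (37) shows that well-separated bursts require $\Lambda\gg14j$. For the sodium experiment [4], the parameters quoted in Ref. [2] give $\Gamma\approx0.03$, $E\approx7$, and $\Lambda\approx3.8$. Equations (36) and (41) then place a peak loss of roughly 70% near $4t_{\rm NL}$, within the collision time of $7t_{\rm NL}$. These figures are only indicative, and the revival formulas cannot be used quantitatively at such $\Lambda$.

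## IV. CONCLUSIONS

The Bose-enhanced loss of two colliding uniform condensates has been continued beyond the parametric approximation, using the pair Hamiltonian with a continuum of halo modes. In the $s$-wave limit the exponential growth is the onset of a burst that removes the density $n/(\beta+\kappa)$ from each wave. This is 4/5 of the atoms when the densities are equal.

The condensates then revive, and the burst repeats at intervals that decrease logarithmically with its number. Energy conservation fixes the shape of the bursts. The torque exerted by the spread of detunings fixes their timing and advances the halo by one Hermite function per cycle.

A proof for the full two-body interaction remains open, as does the behavior when the number of bursts is comparable to $\Lambda$.
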